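\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\dv}{{\rm div}\,}
\newcommand{\pf}{\noindent{\it\bfseries Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{\bf Global large solutions to three dimensional nematic liquid crystal systems: directors in a hemisphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.}\ \ {\small
We prove global regularity for three dimensional nematic liquid crystal flows with no smallness assumption on the gradient of the director. The initial director is only required to lie in a cap $\{d\cdot n\geq\delta\}$ of an open hemisphere, and the shear viscosity to exceed a threshold depending on $\delta$ alone. For the heat conductive compressible system with vacuum, the threshold is $C\log(1/\delta)$, and a unique global strong solution exists under a scaling invariant condition which admits arbitrarily large velocity, temperature and director gradient when the mass is small. For the incompressible system, the threshold is $C(1+\log(1/\delta))^2$, and the only other assumption is the Koch--Tataru condition on the velocity. For every viscosity, both conclusions fail for directors with nonzero Hopf invariant.}

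\section{Introduction}

A nematic liquid crystal flows like a fluid while its molecules keep a preferred direction. Its continuum description is due to Ericksen \cite{E} and Leslie \cite{Le}, and Lin \cite{Lin} extracted from it a model coupling the Navier--Stokes equations with the heat flow of harmonic maps. For a compressible, heat conducting medium in $\mathbb R^3$, the model is
\begin{align}
&\rho_t+\dv(\rho u)=0,\label{1.1}\\
&\rho(u_t+u\cdot\nabla u)+\nabla P=\mu\Delta u+(\mu+\lambda)\nabla\dv u-\Delta d\cdot\nabla d,\label{1.2}\\
&c_v\rho(\theta_t+u\cdot\nabla\theta)+P\dv u-\kappa\Delta\theta=\mathcal Q(\nabla u)+|\tau|^2,\label{1.3}\\
&d_t+u\cdot\nabla d=\tau:=\Delta d+|\nabla d|^2d.\label{1.4}
\end{align}
The unknowns are the density $\rho\geq0$, the velocity $u$, the temperature $\theta$ and the director $d\in\mathbb S^2$. We have $P=R\rho\theta$, $c_v=R/(\gamma-1)$ and $\mathcal Q(\nabla u)=\frac\mu2|\nabla u+(\nabla u)^t|^2+\lambda(\dv u)^2$, where $R,\kappa,\mu>0$, $\gamma>1$ and $2\mu+3\lambda\geq0$. The incompressible model consists of (\ref{1.4}) and
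\begin{equation}\label{1.5}
u_t+u\cdot\nabla u+\nabla\pi=\mu\Delta u-\Delta d\cdot\nabla d,\qquad \dv u=0.
\end{equation}

In the incompressible case, Lin and Liu \cite{LL} obtained global classical solutions in three dimensions for large viscosity, with the constraint $|d|=1$ replaced by a Ginzburg--Landau penalty. With the constraint, Wang \cite{Wa} proved global well-posedness for $(u_0,d_0)$ small in $BMO^{-1}\times BMO$, extending the theorem of Koch and Tataru \cite{KT}, while Huang et al.\ \cite{HLLW} gave examples of blow-up. For large directors, the natural hypothesis is that $d_0$ lies in a hemisphere. In two dimensions it yields global smooth solutions; see Lin et al.\ \cite{LLW} and Lei et al.\ \cite{LLZ}. In three dimensions, where the energy is supercritical, it has yielded global weak solutions; see Lin and Wang \cite{LW} and, for isentropic compressible flows, Lin et al.\ \cite{LLaW}.

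For (\ref{1.1})--(\ref{1.4}) with far field vacuum, Liu and Zhong \cite{LZ} proved global existence of strong solutions when $\|\rho_0\|_{L^\infty}+\|\nabla d_0\|_{L^3}$ is small. Building on the work of Li \cite{Li} on the full Navier--Stokes equations, Li and Tao \cite{LT} replaced this by smallness of a scaling invariant quantity, assuming $2\mu>\lambda$. Xu and Zhong \cite{XZ} removed the latter restriction; their paper also describes results for small energy, and for small mass together with small $\|\nabla d_0\|_{L^2}$. For constant $d$, see Wen and Zhu \cite{WZ} and Wen \cite{We}. Each of these results on liquid crystals requires a norm of $\nabla d_0$ to be small. In \cite{LT,XZ}, the quantity $\|\nabla d_0\|_{L^2}\|\nabla^2d_0\|_{L^2}$ must be small no matter how rarefied the gas is.

The aim of this paper is to remove the smallness of $\nabla d_0$ in three dimensions. We prescribe
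\begin{equation}\label{1.6}
(\rho,u,\theta,d)|_{t=0}=(\rho_0,u_0,\theta_0,d_0).
\end{equation}
As in \cite{Li,LT}, our hypotheses are unchanged under the scaling
$$
(\rho_0,u_0,\theta_0,d_0)(x)\mapsto(\rho_0,ru_0,r^2\theta_0,d_0)(rx),\qquad r>0.
$$

We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb R^3)$, $\int f$ for $\int_{\mathbb R^3}f\,dx$, and $\dot f=D_tf=f_t+u\cdot\nabla f$. The homogeneous Sobolev spaces are $D^{k,r}=\{f\in L^1_{loc}:\nabla^kf\in L^r\}$, $D^k=D^{k,2}$ and $D_0^1=D^1\cap L^6$. An exponent $q\in(3,6]$ is fixed throughout.

\begin{definition}\label{def}
A strong solution of (\ref{1.1})--(\ref{1.4}), (\ref{1.6}) on $[0,T]$ is a quadruple satisfying the equations a.e., attaining the data, and such that $|d|=1$ and
\begin{align*}
&\rho\in C([0,T];H^1\cap W^{1,q}),\qquad \rho_t\in C([0,T];L^2\cap L^q),\\
&u,\theta\in C([0,T];D_0^1\cap D^2)\cap L^2(0,T;D^{2,q}),\\
&u_t,\theta_t\in L^2(0,T;D_0^1),\qquad \sqrt\rho u_t,\sqrt\rho\theta_t\in L^\infty(0,T;L^2),\\
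&\nabla d\in C([0,T];H^2)\cap L^2(0,T;H^3),\qquad d_t\in C([0,T];H^1)\cap L^2(0,T;H^2).
\end{align*}
The data are called admissible if $\rho_0,\theta_0\geq0$, $|d_0|=1$,
$$
\rho_0\in H^1\cap W^{1,q},\quad \sqrt{\rho_0}\theta_0\in L^2,\quad u_0,\theta_0\in D_0^1\cap D^2,\quad \nabla d_0\in H^2,
$$
and, for some $b_1,b_2\in L^2$,
\begin{align*}
-\mu\Delta u_0-(\mu+\lambda)\nabla\dv u_0+\nabla(R\rho_0\theta_0)+\Delta d_0\cdot\nabla d_0&=\sqrt{\rho_0}\,b_1,\\
\kappa\Delta\theta_0+\mathcal Q(\nabla u_0)+|\Delta d_0+|\nabla d_0|^2d_0|^2&=\sqrt{\rho_0}\,b_2.
\end{align*}
\end{definition}

\begin{theorem}\label{thm1}
There is an absolute constant $C_*$ with the following property. Let the data be admissible, and suppose that for some $n\in\mathbb S^2$ and $\delta\in(0,1)$,
\begin{equation}\label{cap}
d_0\cdot n\geq\delta\quad\text{and}\quad \mu\geq C_*\log(1/\delta).
\end{equation}
Set $\varrho_0=\rho_0/\mu$, $\bar\varrho=1+\|\varrho_0\|_\infty$, $\mathcal D_0=\|\nabla d_0\|_2\|\nabla^2d_0\|_2$ and
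$$
\mathcal N_0=\bar\varrho^{\,4/3}\|\varrho_0\|_2^{2/3}\big(\|\nabla u_0\|_2^2+\bar\varrho\|\sqrt{\varrho_0}\theta_0\|_2^2+\|\nabla^2d_0\|_2^2\big).
$$
There are $\varepsilon_0,C>0$, depending only on $\delta,R,\gamma,\lambda/\mu$ and $\kappa/\mu$, such that if
\begin{equation}\label{small}
\mathcal N_0\leq\varepsilon_0\exp(-\bar\varrho\,\mathcal D_0/\varepsilon_0),
\end{equation}
then (\ref{1.1})--(\ref{1.4}), (\ref{1.6}) has a unique global strong solution. It satisfies $\int_0^\infty\|P\|_2^2\,dt<\infty$ and, for all $t\geq0$,
$$
d\cdot n\geq\delta,\qquad \|\rho(t)\|_\infty\leq2e^{C\mathcal D_0}\|\rho_0\|_\infty,\qquad \|\nabla^2d(t)\|_2\leq C\|\nabla^2d_0\|_2.
$$
\end{theorem}

Since $\mathcal N_0$ vanishes with the density, $\mathcal D_0$ may be arbitrarily large.

\begin{corollary}\label{cor}
Let $u_0$, $\theta_0\geq0$ and $d_0-n$ belong to $C_c^\infty$, with $|d_0|=1$ and $d_0\cdot n\geq\delta$, where $\delta\in(0,1)$. Let $\rho_0\in H^1\cap W^{1,q}$ be positive. The strong solution is global in each of the following cases:

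{\rm(i)} $\mu\geq C_*\log(1/\delta)$, $\rho_0\leq\rho^*$, and the mass $\|\rho_0\|_1$ is small in terms of $\rho^*$, $u_0$, $\theta_0$, $d_0$ and the coefficients;

{\rm(ii)} $\lambda/\mu$ and $\kappa/\mu$ are fixed, and $\mu$ is sufficiently large.
\end{corollary}

In the incompressible case, the size of $\nabla d_0$ does not enter the hypotheses at all.

\begin{theorem}\label{thm2}
There are absolute constants $C_{**},c_*>0$ with the following property. Let $u_0\in H^3$ be divergence free, and let $d_0:\mathbb R^3\to\mathbb S^2$ differ from a constant by an element of $H^4$. If, for some $n\in\mathbb S^2$ and $\delta\in(0,1)$,
$$
d_0\cdot n\geq\delta,\qquad \mu\geq C_{**}\big(1+\log(1/\delta)\big)^2,\qquad \|u_0\|_{BMO^{-1}}\leq c_*\mu,
$$
then the classical solution of (\ref{1.4}), (\ref{1.5}) with data $(u_0,d_0)$ is global, and
$$
\|\nabla u(t)\|_\infty\leq\frac1t,\qquad \|\nabla d(t)\|_\infty^2\leq\frac{C\log(1/\delta)}{t},
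$$
with an absolute constant $C$.
\end{theorem}

Some geometric assumption is necessary in both theorems. A director with $\nabla d\in H^2$ is continuous and has a limit at infinity, so it defines a map $\mathbb S^3\to\mathbb S^2$ and has a Hopf invariant.

\begin{theorem}\label{thm3}
Suppose that $d_0$ has nonzero Hopf invariant. If $\sqrt{\rho_0}u_0\in L^2$, then every strong solution of (\ref{1.1})--(\ref{1.4}) on $[0,T]$ satisfies
$$
T\leq C\Big(\|\sqrt{\rho_0}u_0\|_2^2+\|\nabla d_0\|_2^2+\frac1\mu\int_0^T\|P\|_2^2\,dt\Big)^2,
$$
where $C$ is absolute. Every classical solution of (\ref{1.4}), (\ref{1.5}) on $[0,T]$, with data as regular as in Theorem \ref{thm2}, satisfies $T\leq C(\|u_0\|_2^2+\|\nabla d_0\|_2^2)^2$.
\end{theorem}

\begin{remark}
Thus, for every $\mu$, a director with nonzero Hopf invariant admits no global solution of finite kinetic energy with $P\in L^2(0,\infty;L^2)$. In particular, blow-up occurs when $\rho_0\equiv0$, although then $\mathcal N_0=0$. (In this case admissible $u_0,\theta_0$ are obtained by solving the two compatibility equations.) Blow-up forced by the homotopy class goes back to Chen and Ding \cite{CD}, and was proved for incompressible nematic flows of small energy in a ball in \cite{HLLW}.
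\end{remark}

\begin{remark}
The coupling is not weak in the above results. If $d_0=(\sin\phi,0,\cos\phi)$ with $\phi=\chi(x)\sin Nx_1$ and a fixed bump function $\chi$ of amplitude less than $\pi/2$, then $\delta$ and $\mu$ can be kept fixed, while the elastic stress is of order $N^2$ on a set of unit size. On the other hand, for any given $\mu$, condition (\ref{cap}) holds when $\mathcal D_0$ is small, since the oscillation of $d_0$ is at most $C\mathcal D_0^{1/2}$. Condition (\ref{small}) neither contains nor is contained in those of \cite{LT,XZ}: it uses $\|\rho_0\|_2$ instead of $\|\rho_0\|_3$, but involves no kinetic energy.
\end{remark}

\begin{remark}
We do not know whether the lower bound on $\mu$ can be removed for directors in a hemisphere. It is independent of the size of the data, and in Theorem \ref{thm1} it allows caps exponentially close to the whole hemisphere as $\mu$ grows.
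\end{remark}

The main difficulty is that the elastic stress generates a velocity gradient of size $|\nabla d|^2/\mu$, which in turn stretches $\nabla d$. This feedback is as strong as the geometric nonlinearity, and it persists in vacuum. We construct a weight $\Phi$, bounded above and below \emph{uniformly in $\delta$}, for which $\int\Phi(d\cdot n)|\nabla d|^4$ dissipates $c\|\nabla d\|_6^6/\log(1/\delta)$. The feedback contributes at most $C\|\nabla d\|_6^6/\mu$. The two terms have the same homogeneity, so they can be compared for data of any size. Weighting the energy density by a function of the height is classical for harmonic maps; see \cite{Ch,J}. The new points are the uniform weight of Lemma \ref{bochner} and its use against the nonlocal feedback. The inertia and the pressure are then controlled by estimates in which the superlinear terms carry a small norm of the density. There we use the splitting of the velocity from \cite{SWZ} and the commutator argument of Desjardins \cite{De} and Lions \cite{Lio}, as in \cite{Li}.

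Sections 2 and 3 contain the lower and higher order estimates for the compressible system. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections 4, 5 and 6.

\section{Time independent lower order a priori estimates}

We use the following local theory; see \cite[Lemma 2.1]{LT}, which is based on \cite{CK,FLN}.

\begin{lemma}\label{local}
Admissible data generate a unique strong solution on an interval $[0,T_0]$, where $T_0>0$ depends only on the coefficients and an upper bound for
$$
\|\rho_0\|_{H^1\cap W^{1,q}}+\|(u_0,\theta_0)\|_{D_0^1\cap D^2}+\|\nabla d_0\|_{H^2}+\|(\sqrt{\rho_0}\theta_0,b_1,b_2)\|_2.
$$
\end{lemma}

In this section, $(\rho,u,\theta,d)$ is a strong solution on $[0,T]$ with admissible data satisfying (\ref{cap}), where $C_*$ will be fixed in Lemma \ref{director}. Constants $C$ depend only on $\delta,R,\gamma,\lambda/\mu$ and $\kappa/\mu$. Put
\begin{gather*}
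\Lambda=\log(1/\delta),\qquad h=d\cdot n,\qquad g=|\nabla d|^2,\qquad \mathcal P=D_t-\Delta,\\
A=(\partial_id\cdot\partial_jd)_{ij},\qquad \sigma=A-\tfrac12g\mathbb I,
\end{gather*}
so that $\dv\sigma=\Delta d\cdot\nabla d=\tau\cdot\nabla d$. Since $|d|=1$, we have $g=-d\cdot\Delta d$, and $\partial_{ij}d=H_{ij}-A_{ij}d$ with $H_{ij}\perp d$. Hence
\begin{equation}\label{geom}
g\leq|\Delta d|,\qquad |\Delta d|^2=|\tau|^2+g^2,\qquad |\nabla^2d|^2=|H|^2+|A|^2,\qquad |\nabla g|^2\leq4g|H|^2.
\end{equation}
The matrix $A$ is nonnegative and has rank at most two, so $g^2/2\leq|A|^2\leq g^2$.

By (\ref{1.4}), $\mathcal Ph=gh$, and so $\mathcal P(\delta-h)\leq g(\delta-h)$. The functions $u$ and $g$ are bounded. Testing with $(\delta-h)_+e^{-|x|}$ and using Gr\"onwall's inequality gives $h\geq\delta$. Next, $\sqrt\rho\theta\in L^\infty(0,T;L^2)$, as one sees by integrating $\dot\theta$ along particle paths. Since $\mathcal Q\geq0$, testing (\ref{1.3}) with $\min(\theta,0)$ gives $\theta\geq0$.

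We divide (\ref{1.2}) and (\ref{1.3}) by $\mu$. With
\begin{gather*}
\varrho=\rho/\mu,\quad p=R\varrho\theta,\quad K=1/\mu,\quad k=\kappa/\mu,\quad \nu=2+\lambda/\mu\geq4/3,\\
L=\Delta+(\nu-1)\nabla\dv,\quad \Sigma=p\mathbb I+K\sigma,\quad F=K(\mathcal Q+|\tau|^2),\quad f=F-p\,\dv u,
\end{gather*}
they become
\begin{equation}\label{norm}
\varrho\dot u=Lu-\dv\Sigma,\qquad c_v\varrho\dot\theta=k\Delta\theta+f.
\end{equation}
Note that $K\leq(C_*\Lambda)^{-1}\leq C$ and $F\leq C(|\nabla u|^2+|\tau|^2)$. Let $a(\phi)=\|\nabla\phi\|_2^2+(\nu-1)\|\dv\phi\|_2^2$, and define elements of $D_0^1$ by
$$
v=KL^{-1}\dv\sigma,\qquad z=u-v,\qquad w=z-L^{-1}\nabla p.
$$
Then $Lw=\varrho\dot u$. Since $L^{-1}=\Delta^{-1}\big(\mathbb I-\frac{\nu-1}\nu\nabla\Delta^{-1}\dv\big)$, the Calder\'on--Zygmund theorem gives
\begin{equation}\label{cz}
\|\nabla v\|_s\leq C(s)K\|g\|_s,\qquad 1<s<\infty,
\end{equation}
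where $C(s)$ depends on $s$ only.

The following pointwise inequality is the key to the paper. It uses only (\ref{1.4}) and $h\geq\delta$.

\begin{lemma}\label{bochner}
Let $\epsilon=(10+\Lambda)^{-1}$, $\Phi_*=15000$ and
$$
\Phi=\Phi(h)=\Big(\frac{31}{30h+1}\Big)^{5/2}\Big(\frac{1-\delta^2}{h-\delta^2}\Big)^{\epsilon}.
$$
Then $1\leq\Phi\leq\Phi_*$, and
\begin{equation}\label{key}
\mathcal P(\Phi g^2)\leq-\frac1{21\Lambda}\Phi g^3+4|\nabla u|\,\Phi g^2.
\end{equation}
\end{lemma}

\pf
For $\delta\leq h\leq1$ we have $1\leq\Phi\leq31^{5/2}(2/\delta)^\epsilon\leq31^{5/2}e<\Phi_*$. Differentiating (\ref{1.4}) gives
$$
\mathcal Pg=-2|H|^2+2(g^2-|A|^2)-2A:\nabla u.
$$
As $\mathcal Pg^2=2g\mathcal Pg-2|\nabla g|^2$, it follows from (\ref{geom}) that
$$
\mathcal Pg^2\leq-3|\nabla g|^2+4g(g^2-|A|^2)+4g^2|\nabla u|.
$$
Set
$$
\beta=-\frac{\Phi'}\Phi=\frac{5/2}{h+1/30}+\frac\epsilon{h-\delta^2}.
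$$
Then $\mathcal P\Phi=-\Phi\big(\beta hg+(\beta^2-\beta')|\nabla h|^2\big)$. The product rule for $\mathcal P(\Phi g^2)$ produces the cross term $4\Phi\beta g\nabla g\cdot\nabla h$, and
$$
4\beta g\nabla g\cdot\nabla h\leq3|\nabla g|^2+\tfrac43\beta^2g^2|\nabla h|^2.
$$
Therefore
\begin{equation}\label{b1}
\Phi^{-1}\mathcal P(\Phi g^2)\leq4g(g^2-|A|^2)-\beta hg^3-\Big(-\beta'-\frac{\beta^2}3\Big)g^2|\nabla h|^2+4g^2|\nabla u|.
\end{equation}
By the Cauchy--Schwarz inequality, $\beta^2\leq(\frac52+\epsilon)(-\beta')\leq\frac{13}5(-\beta')$. Hence
\begin{equation}\label{b2}
-\beta'-\frac{\beta^2}3\geq\frac2{15}(-\beta')\geq\frac1{3(h+1/30)^2}.
\end{equation}
We absorb the curvature term $4g(g^2-|A|^2)$ differently near the equator and away from it.

If $h\geq1/6$, then
$$
4g(g^2-|A|^2)\leq2g^3\leq\frac{5h/2}{h+1/30}\,g^3.
$$
If $h\leq1/6$, choose an orthonormal basis $e_1,e_2$ of the tangent plane at $d$ such that $n-hd=\sqrt{1-h^2}\,e_1$. Let $\xi_i=(\partial_jd\cdot e_i)_j\in\mathbb R^3$. Then $A=\xi_1\otimes\xi_1+\xi_2\otimes\xi_2$ and $\nabla h=\sqrt{1-h^2}\,\xi_1$. Thus $g^2-|A|^2\leq2|\xi_1|^2|\xi_2|^2\leq2g|\xi_1|^2$, and
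$$
4g(g^2-|A|^2)\leq\frac{8g^2|\nabla h|^2}{1-h^2}\leq\frac{288}{35}g^2|\nabla h|^2\leq\frac{25}3g^2|\nabla h|^2\leq\frac{g^2|\nabla h|^2}{3(h+1/30)^2}.
$$
In both cases, (\ref{b1}) and (\ref{b2}) give
$$
\Phi^{-1}\mathcal P(\Phi g^2)\leq-\frac{\epsilon h}{h-\delta^2}\,g^3+4g^2|\nabla u|.
$$
Finally, $h/(h-\delta^2)\geq(1-\delta^2)^{-1}$. Since $1-\delta^2\leq\min(1,2\Lambda)$, we have $(1-\delta^2)(10+\Lambda)\leq21\Lambda$, and (\ref{key}) follows.
\qed

We also need a three dimensional version of the rigidity inequality of \cite{LLZ}.

\begin{lemma}\label{rigid}
It holds that $\|\nabla^2d\|_2\leq C\|\tau\|_2$.
\end{lemma}

\pf
Multiply $\Delta h=\tau\cdot n-gh$ by $g/h$, integrate, and use (\ref{geom}):
$$
\|g\|_2^2=\int\frac gh\,\tau\cdot n+\int\Big(\frac{\nabla g\cdot\nabla h}h-\frac{g|\nabla h|^2}{h^2}\Big)\leq\frac1\delta\|g\|_2\|\tau\|_2+\|H\|_2^2.
$$
Since $\|\nabla^2d\|_2=\|\Delta d\|_2$, we have $\|H\|_2^2=\|\tau\|_2^2+\int(g^2-|A|^2)\leq\|\tau\|_2^2+\frac12\|g\|_2^2$. Hence $\|g\|_2\leq C\|\tau\|_2$, and we conclude from $\|\nabla^2d\|_2^2=\|\tau\|_2^2+\|g\|_2^2$.
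\qed

The next lemma shows that the director is controlled, whatever its size, by the part $z$ of the velocity that is due to inertia and pressure.

\begin{lemma}\label{director}
For a suitable absolute constant $C_*$ in (\ref{cap}), the following holds. If $\int_0^T\|\nabla z\|_3^2\,dt\leq1$, then
\begin{align}
\sup_{0\leq t\leq T}\|\nabla d\|_2^2+\int_0^T\|\nabla^2d\|_2^2\,dt&\leq C\|\nabla d_0\|_2^2,\label{d1}\\
\sup_{0\leq t\leq T}\|\nabla^2d\|_2^2+\int_0^T\big(\|\nabla^3d\|_2^2+\|\nabla\tau\|_2^2\big)\,dt&\leq C\|\nabla^2d_0\|_2^2.\label{d2}
\end{align}
In particular,
\begin{equation}\label{d3}
\int_0^T\|\nabla^2d\|_2\|\nabla^3d\|_2\,dt\leq C\mathcal D_0.
\end{equation}
\end{lemma}

\pf
Testing (\ref{1.4}) with $-\Delta d$ gives
\begin{equation}\label{den}
\frac12\frac d{dt}\|\nabla d\|_2^2+\|\tau\|_2^2=-\int\sigma:\nabla u.
\end{equation}
Now $K\int\sigma:\nabla v=a(v)\geq0$, while $|\int\sigma:\nabla z|\leq C\|\nabla z\|_3\|\nabla d\|_2\|\nabla^2d\|_2$. Lemma \ref{rigid} and Gr\"onwall's inequality yield (\ref{d1}).

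Next we integrate (\ref{key}). The transport term contributes $\int\Phi g^2\dv u$, so
$$
\frac d{dt}\int\Phi g^2+\frac1{21\Lambda}\|g\|_3^3\leq6\Phi_*\|g\|_3^2\big(\|\nabla v\|_3+\|\nabla z\|_3\big).
$$
Take $C_*=252\,\Phi_*C(3)$, with $C(3)$ from (\ref{cz}). By (\ref{cap}), the term containing $v$ is at most $\|g\|_3^3/(42\Lambda)$. Moreover, $\|g\|_3^2\leq\|g\|_2\|g\|_6\leq C\|\nabla^2d\|_2\|\nabla^3d\|_2$ by (\ref{geom}). Thus
\begin{equation}\label{d4}
\frac d{dt}\int\Phi g^2+\frac1{42\Lambda}\|g\|_3^3\leq C\|\nabla z\|_3\|\nabla^2d\|_2\|\nabla^3d\|_2.
\end{equation}

Now apply $\nabla$ to (\ref{1.4}), test with $-\nabla\Delta d$, and integrate the term containing $u\cdot\nabla\nabla d$ by parts:
\begin{align*}
\frac12\frac d{dt}\|\nabla^2d\|_2^2+\|\nabla^3d\|_2^2
\leq{}&C\|\nabla u\|_3\big(\|\nabla d\|_6\|\nabla^3d\|_2+\|\nabla^2d\|_3^2\big)\\
&+C\|\nabla^3d\|_2\big(\|\nabla d\|_6\|\nabla^2d\|_3+\|\nabla d\|_6^3\big).
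\end{align*}
We use the Gagliardo--Nirenberg inequality
\begin{equation}\label{gn}
\|\nabla^2d\|_3^2\leq C\|\nabla d\|_6\|\nabla^3d\|_2,
\end{equation}
together with $\|\nabla d\|_6^2=\|g\|_3$ and $\|\nabla u\|_3\leq C\|g\|_3+\|\nabla z\|_3$. Young's inequality gives
\begin{equation}\label{d5}
\frac d{dt}\|\nabla^2d\|_2^2+\|\nabla^3d\|_2^2\leq C\|g\|_3^3+C\|\nabla z\|_3^2\|\nabla^2d\|_2^2.
\end{equation}
Add a large multiple of (\ref{d4}) to (\ref{d5}). Since $\int\Phi g^2\leq\Phi_*\|\nabla^2d\|_2^2$, the inequalities of Young and Gr\"onwall give (\ref{d2}), apart from the term $\nabla\tau$. For that term, $\|\nabla d\|_6^2\leq C\|\nabla^2d\|_3$ and (\ref{gn}) imply $\|\nabla(gd)\|_2\leq C\|\nabla^2d\|_3^{3/2}\leq C\|\nabla^3d\|_2$. Hence $\|\nabla\tau\|_2\leq C\|\nabla^3d\|_2$.
\qed

We turn to the fluid. Let $\mathcal X(t,y)$ be the flow of $u$, and set
$$
G(T)=\sup_{y,\ 0\leq t\leq T}\exp\Big(-\int_0^t\dv u(\mathcal X(s,y),s)\,ds\Big),
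$$
so that $\varrho(\mathcal X(t,y),t)\leq G(T)\varrho_0(y)$. Given a number $\Gamma\geq1$, on which the constants $C$ will not depend, define
\begin{gather*}
M=\Gamma\bar\varrho,\qquad \ell=(\|\varrho_0\|_2/\bar\varrho)^{2/3},\qquad B=\|\nabla^2d_0\|_2^2,\\
I=\|\nabla w\|_2^2+M\|\sqrt\varrho\theta\|_2^2,\qquad J^2=\|\sqrt\varrho\dot u\|_2^2+M\|\nabla\theta\|_2^2,\\
X(T)=B+\sup_{0\leq t\leq T}I+\int_0^TJ^2\,dt,\\
X_0=\|\nabla u_0\|_2^2+M\|\sqrt{\varrho_0}\theta_0\|_2^2+(1+M\mathcal D_0)B.
\end{gather*}
The functions $G$ and $X$ are continuous, $G(0)=1$ and $X(0)\leq CX_0$. Our a priori assumption is
\begin{equation}\label{H}
G(T)\leq\Gamma,\qquad M^2\ell\,(1+M\mathcal D_0)\,X(T)\leq\eta.
\end{equation}

\begin{lemma}\label{fluid}
There are $\eta_0\in(0,1)$ and $C_2$, independent of $\Gamma$, such that (\ref{H}) with $\eta\leq\eta_0$ implies (\ref{d1})--(\ref{d3}) and $X(T)\leq C_2X_0$.
\end{lemma}

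\pf
Write $X=X(T)$. Conservation of mass gives $\|\varrho\|_2^2=\int\varrho(\mathcal X,t)\varrho_0\,dy\leq\Gamma\|\varrho_0\|_2^2$. By interpolation,
\begin{equation}\label{rho}
\|\varrho\|_r\leq M\ell^{3/r},\qquad 2\leq r\leq\infty.
\end{equation}
Let $\frac{12}5\leq s\leq6$ and $\frac1{s_*}=\frac1s+\frac13$. The H\"older and Sobolev inequalities, with $Lw=\varrho\dot u$, give
\begin{align}
\|\nabla w\|_s+\|\nabla^2w\|_{s_*}\leq C\|\varrho\dot u\|_{s_*}&\leq CM^{1/2}\ell^{\frac3s-\frac12}\|\sqrt\varrho\dot u\|_2,\label{w}\\
\|p\|_s+\|\nabla z\|_s&\leq CM^{1/2}\ell^{\frac3s-\frac12}J.\label{z}
\end{align}
In particular, $\int_0^T\|\nabla z\|_3^2\,dt\leq CM\ell X\leq C\eta$. So Lemma \ref{director} applies if $\eta_0$ is small. We shall also use
\begin{equation}\label{u}
\|(p,\nabla z)\|_2^2+\|\nabla u\|_2^2+\|\nabla^2d\|_2^2\leq CX,\qquad \|(\nabla u,p,g)\|_6^2\leq C\big(MJ^2+\|\nabla^3d\|_2^2\big).
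\end{equation}

\emph{Temperature.} Testing the second equation of (\ref{norm}) with $\theta$ gives
\begin{equation}\label{t1}
c_v\frac d{dt}\|\sqrt\varrho\theta\|_2^2+k\|\nabla\theta\|_2^2\leq C\|f\|_{6/5}^2.
\end{equation}
Since $|f|\leq C(|\nabla z|^2+p^2+|\nabla v|^2+|\nabla^2d|^2)$, we obtain from (\ref{cz}) and (\ref{geom})
$$
\|f\|_{6/5}^2\leq C\|(p,\nabla z)\|_2^2\|(p,\nabla z)\|_3^2+C\|\nabla^2d\|_2^3\|\nabla^3d\|_2.
$$
By (\ref{z}), (\ref{u}), (\ref{d2}) and (\ref{d3}),
\begin{equation}\label{t2}
M\int_0^T\|f\|_{6/5}^2\,dt\leq CM^2\ell X^2+CM\mathcal D_0B.
\end{equation}

\emph{Velocity.} We test $Lw=\varrho\dot u$ with $w_t=u_t-L^{-1}\dv\Sigma_t$ and find
$$
\frac12\frac d{dt}a(w)+\|\sqrt\varrho\dot u\|_2^2=\int\varrho\dot u\cdot(u\cdot\nabla u)-\int\Sigma_t:\nabla w.
$$
Equations (\ref{1.1}), (\ref{norm}) and $D_t\partial_id=\partial_i\tau-\partial_iu\cdot\nabla d$ show that
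$$
\Sigma_t+\partial_j(u_j\Sigma)=(\gamma-1)(k\Delta\theta+f)\mathbb I+\Xi,\qquad |\Xi|\leq C\big(|\nabla d||\nabla\tau|+g|\nabla u|\big).
$$
After integration by parts, the right hand side of the energy identity is therefore at most
\begin{align*}
&\|\varrho\dot u\|_{3/2}\|u\|_6\|\nabla u\|_6+\|\nabla^2w\|_{3/2}\|u\|_6\|\Sigma\|_6+\|\nabla w\|_3\|\Xi\|_{3/2}\\
&\qquad+C\|\nabla^2w\|_2\|\nabla\theta\|_2+C\|\nabla w\|_6\|f\|_{6/5}.
\end{align*}
Here $\|\Xi\|_{3/2}\leq C(\|\nabla^2d\|_2\|\nabla\tau\|_2+\|\nabla u\|_2\|g\|_6)$. Use (\ref{w}) with $s=3$ in the first line and with $s=6$ in the second. Then (\ref{u}) and Young's inequality give
\begin{equation}\label{t3}
\frac d{dt}a(w)+\|\sqrt\varrho\dot u\|_2^2\leq CM\big(\|\nabla\theta\|_2^2+\|f\|_{6/5}^2\big)+CM\ell X\big(MJ^2+\|\nabla^3d\|_2^2\big).
\end{equation}

Multiply (\ref{t1}) by a large multiple of $M$, add (\ref{t3}), and integrate in time. By (\ref{t2}) and (\ref{d2}),
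$$
X\leq CX_0+CM^2\ell X^2\leq CX_0+C\eta X.
$$
The conclusion follows for small $\eta_0$.
\qed

\begin{lemma}\label{density}
There is $C_1$, independent of $\Gamma$, such that (\ref{H}) with $\eta\leq\eta_0$ implies $G(T)\leq\exp(C_1\mathcal D_0+C_1\sqrt\eta)$.
\end{lemma}

\pf
Let $\psi=\Delta^{-1}\dv(\varrho u)$ and $\mathcal R_{ij}=\partial_{ij}\Delta^{-1}$. Applying $\Delta^{-1}\dv$ to the first equation of (\ref{norm}) gives
\begin{equation}\label{flux}
-\nu\,\dv u=-p-\dot\psi+[u_j,\mathcal R_{ij}](\varrho u_i)-K\Delta^{-1}\dv(\Delta d\cdot\nabla d).
\end{equation}
We integrate along particle paths and discard $-p\leq0$. By (\ref{rho}) and (\ref{u}),
$$
\|\psi\|_\infty\leq C\|\varrho u\|_2^{1/2}\|\varrho u\|_6^{1/2}\leq CM\ell^{1/2}\|\nabla u\|_2\leq C\sqrt\eta.
$$
By the Cauchy--Schwarz and Hardy inequalities,
$$
|\Delta^{-1}\dv(\Delta d\cdot\nabla d)|(x)\leq C\int\frac{|\Delta d||\nabla d|(y)}{|x-y|^2}\,dy\leq C\|\nabla^3d\|_2\|\nabla^2d\|_2.
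$$
The time integral of this term is at most $C\mathcal D_0$, by (\ref{d3}).

For the commutator, use $|u(x)-u(y)|\leq C\|\nabla u\|_6|x-y|^{1/2}$, split the integral at $|x-y|=\ell$, and apply (\ref{rho}) with $r=\infty$ and $r=2$:
$$
|[u_j,\mathcal R_{ij}](\varrho u_i)|(x)\leq C\|\nabla u\|_6\|u\|_\infty\int\frac{\varrho(y)\,dy}{|x-y|^{5/2}}\leq CM\ell^{1/2}\|\nabla u\|_6\|u\|_\infty.
$$
By (\ref{z}) and (\ref{cz}),
$$
\|u\|_\infty^2\leq C\|\nabla z\|_{12/5}^{4/3}\|\nabla z\|_6^{2/3}+C\|\nabla v\|_2\|\nabla v\|_6\leq CM\ell J^2+C\|\nabla^2d\|_2\|\nabla^3d\|_2.
$$
Also $\int_0^T\|\nabla u\|_6^2\,dt\leq CMX$, by (\ref{u}). So the time integral of the commutator is bounded by
$$
C(M^2\ell X)^{1/2}(M^2\ell X+M\mathcal D_0)^{1/2}\leq C\sqrt\eta.
$$
Inserting these bounds in (\ref{flux}) proves the lemma.
\qed

\begin{proposition}\label{prop}
Let $\Gamma=4e^{C_1\mathcal D_0}$. If $\varepsilon_0$ is small enough and (\ref{small}) holds, then $G(T)\leq\Gamma/2$, $X(T)\leq C_2X_0$, and (\ref{d1})--(\ref{d3}) hold.
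\end{proposition}

\pf
Enlarge $C_2$ so that $X(0)\leq C_2X_0$, and fix $\eta\leq\eta_0$ with $e^{C_1\sqrt\eta}\leq2$. Since $\bar\varrho^2\ell=\bar\varrho^{4/3}\|\varrho_0\|_2^{2/3}$,
$$
M^2\ell(1+M\mathcal D_0)X_0\leq\Gamma^4(1+\bar\varrho\mathcal D_0)^2\mathcal N_0\leq256\,e^{(4C_1+2)\bar\varrho\mathcal D_0}\mathcal N_0\leq\frac\eta{2C_2},
$$
provided that $\varepsilon_0$ is small. Thus (\ref{H}) holds strictly at time $0$. Whenever it holds, Lemmas \ref{fluid} and \ref{density} show that it holds with $\Gamma/2$ and $\eta/2$ on the right hand sides. By continuity, it holds on the whole interval.
\qed

\section{Time dependent higher order estimates}

Assume the hypotheses of Theorem \ref{thm1}, and let $T<T_1<\infty$. In this section, $C$ may depend on the data, the coefficients and $T_1$, but not on $T$. The method is that of Hoff \cite{Ho} and Huang and Li \cite{HL}; see also \cite[Section 3]{LT}. We give the argument because the smallness hypothesis of \cite{LT} is not available.

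Let $\mathcal M\phi=\phi_t+\dv(u\phi)$. For a function $\phi$ and a vector field $S$,
\begin{equation}\label{M}
\mathcal M(\varrho\phi)=\varrho\dot\phi,\qquad \mathcal M\,\dv S=\dv\big(\dot S+S\,\dv u-S\cdot\nabla u\big).
\end{equation}
The energy identities for $\dot u$ and $\dot\theta$ below are justified by time averaging in Lagrangian coordinates, where the weight $\varrho\,dx$ is independent of time. The differential inequalities are integrated from a fixed time in the interval of Lemma \ref{local}, at which all the quantities involved are finite. Set
$$
Y=1+\|\sqrt\varrho\dot u\|_2^2+\|\nabla\theta\|_2^2+\|\nabla d_t\|_2^2,\quad V=|\nabla u|+p+|\nabla^2d|,\quad W=|\nabla\dot u|+|\dot\tau|+V^2.
$$

\begin{lemma}\label{high1}
It holds that $\sup_{0\leq t\leq T}Y+\int_0^T\big(\|W\|_2^2+\|\sqrt\varrho\dot\theta\|_2^2\big)\,dt\leq C$.
\end{lemma}

\pf
By Proposition \ref{prop}, the quantities $\|\varrho\|_\infty$, $\|V\|_2$ and $\|\nabla d\|_{H^1}$ are bounded. Hence
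$$
\|\nabla(u\cdot\nabla d)\|_2+\|\nabla(gd)\|_2\leq C(1+\|\nabla^3d\|_2^{1/2}).
$$
By (\ref{1.4}), $1+\|\nabla d_t\|_2$ and $1+\|\nabla^3d\|_2$ are comparable. It follows that $\int_0^TY\,dt\leq C$ and, by (\ref{u}) and interpolation,
\begin{equation}\label{V}
\|V\|_6+\|\nabla\tau\|_2\leq CY^{1/2},\quad \|V\|_3+\|(u,\nabla d)\|_\infty\leq CY^{1/4},\quad \|V^2\|_2\leq CY^{3/4}.
\end{equation}

Apply $\mathcal M$ to the first equation of (\ref{norm}). By (\ref{M}) and $\dot p=R\varrho\dot\theta-p\,\dv u$,
$$
\varrho D_t\dot u=L\dot u+\dv E,\qquad |E|\leq C\big(\varrho|\dot\theta|+V^2+|\nabla d||\nabla\tau|\big).
$$
Testing with $\dot u$ gives
\begin{equation}\label{h1}
\frac d{dt}\|\sqrt\varrho\dot u\|_2^2+\|\nabla\dot u\|_2^2\leq C\|\sqrt\varrho\dot\theta\|_2^2+CY^{3/2}.
\end{equation}

Next,
$$
d_{tt}-\Delta d_t=-\dot u\cdot\nabla d+(u\cdot\nabla u)\cdot\nabla d-u\cdot\nabla d_t+(gd)_t.
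$$
By (\ref{V}), the last three terms have $L^2$ norm at most $CY^{3/4}$, while $\|\dot u\cdot\nabla d\|_2\leq C\|\nabla\dot u\|_2$. Hence
\begin{equation}\label{h2}
\frac d{dt}\|\nabla d_t\|_2^2+\|\Delta d_t\|_2^2\leq C\|\nabla\dot u\|_2^2+CY^{3/2}.
\end{equation}
Since $\dot\tau=\Delta d_t+(gd)_t+u\cdot\nabla\tau$, we also have
\begin{equation}\label{W}
\|W\|_2\leq C\big(\|\nabla\dot u\|_2+\|\Delta d_t\|_2+Y^{3/4}\big).
\end{equation}

Finally, test the second equation of (\ref{norm}) with $\dot\theta$. We have $\int F\dot\theta=\frac d{dt}\int F\theta-\int\theta\mathcal MF$ and $|\mathcal MF|\leq CVW$. Therefore
\begin{align*}
\frac d{dt}\int\Big(\frac k2|\nabla\theta|^2-F\theta\Big)+c_v\|\sqrt\varrho\dot\theta\|_2^2
&\leq C\|\nabla\theta\|_2\|V\|_3\big(\|W\|_2+\|\sqrt\varrho\dot\theta\|_2+\|\nabla^2\theta\|_2\big).
\end{align*}
The same equation gives
\begin{equation}\label{ell}
\|\nabla^2\theta\|_2\leq C\big(\|\sqrt\varrho\dot\theta\|_2+Y^{3/4}\big).
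\end{equation}
So, for every $\zeta>0$,
\begin{equation}\label{h3}
\frac d{dt}\int\Big(\frac k2|\nabla\theta|^2-F\theta\Big)+\frac{c_v}2\|\sqrt\varrho\dot\theta\|_2^2\leq\zeta^3\big(\|\nabla\dot u\|_2^2+\|\Delta d_t\|_2^2\big)+C_\zeta Y^{3/2}.
\end{equation}
Add $\zeta$ times (\ref{h1}) and $\zeta^2$ times (\ref{h2}) to (\ref{h3}), with $\zeta$ small. All the dissipation terms on the right are absorbed. Moreover,
$$
0\leq\int F\theta\leq C\|V\|_2\|V\|_3\|\theta\|_6\leq CY^{3/4},
$$
so the differentiated quantity, plus a constant, is comparable to $Y$. As $Y^{1/2}$ is integrable in time, Gr\"onwall's inequality and (\ref{W}) complete the proof.
\qed

\begin{lemma}\label{high2}
It holds that $\sup_{0\leq t\leq T}\big(\|\sqrt\varrho\dot\theta\|_2+\|\nabla\theta\|_{H^1}+\|\theta\|_\infty\big)\leq C$.
\end{lemma}

\pf
Apply $\mathcal M$ to the second equation of (\ref{norm}). By (\ref{M}),
$$
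c_v\varrho D_t\dot\theta=k\Delta\dot\theta+\dv E_1+E_2,\qquad E_2=\mathcal MF-R\varrho D_t(\theta\,\dv u),
$$
where $|E_1|\leq CV|\nabla\theta|$ and $|E_2|\leq CV(W+\sqrt\varrho|\dot\theta|)$. Test with $\dot\theta$, and use $\|V\|_3\leq C$ and (\ref{ell}):
$$
\frac d{dt}\|\sqrt\varrho\dot\theta\|_2^2\leq C\big(1+\|\sqrt\varrho\dot\theta\|_2^2+\|W\|_2^2\big).
$$
The right hand side is integrable by Lemma \ref{high1}. The remaining bounds follow from (\ref{ell}) and the Sobolev embedding.
\qed

\begin{lemma}\label{high3}
It holds that $\sup_{0\leq t\leq T}\big(\|\varrho\|_{H^1\cap W^{1,q}}+\|\nabla^2u\|_2\big)\leq C$.
\end{lemma}

\pf
Put $m=1+\|\nabla\dot u\|_2$; by Lemma \ref{high1}, $\int_0^Tm^2\,dt\leq C$. For $r\in\{2,q\}$, the previous lemmas give
$$
\|\Sigma\|_2+\|\Sigma\|_\infty\leq C,\qquad \|\nabla\Sigma\|_r\leq C(1+\|\nabla\varrho\|_r),\qquad \|\varrho\dot u\|_r\leq Cm.
$$
Recall that $u=w+L^{-1}\dv\Sigma$. We use the elementary logarithmic inequality
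$$
\|\nabla L^{-1}\dv\Sigma\|_\infty\leq C\big(1+\|\Sigma\|_2+\|\Sigma\|_\infty\log(e+\|\nabla\Sigma\|_q)\big),
$$
which follows by splitting the singular integral into near, intermediate and far parts. We obtain
$$
\|\nabla u\|_\infty\leq Cm\log(e+\|\nabla\varrho\|_q),\qquad \|\nabla^2u\|_r\leq C(m+\|\nabla\varrho\|_r).
$$
By (\ref{1.1}), $\frac d{dt}\|\nabla\varrho\|_r\leq C\|\nabla u\|_\infty\|\nabla\varrho\|_r+C\|\nabla^2u\|_r$. For $r=q$, this shows that the derivative of $\log\log(e+\|\nabla\varrho\|_q)$ is at most $Cm$. So $\|\nabla\varrho\|_q\leq C$, and $\|\nabla u\|_\infty$ is integrable in time. The case $r=2$ then gives $\|\nabla\varrho\|_2\leq C$. Finally, $\|\nabla^2u\|_2\leq C(\|\varrho\dot u\|_2+\|\nabla\Sigma\|_2)\leq C$.
\qed

\section{Proof of Theorem \ref{thm1}}

Let $T^*$ be the maximal existence time of the solution given by Lemma \ref{local}, and suppose that $T^*<\infty$. For almost every $t<T^*$, the state at time $t$ is admissible, with
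$$
b_1=-\sqrt\rho\,\dot u,\qquad b_2=\sqrt\rho\,(c_v\dot\theta+R\theta\,\dv u).
$$
By Proposition \ref{prop} and Lemmas \ref{high1}--\ref{high3}, the norms listed in Lemma \ref{local} are bounded uniformly in these $t$. Restarting at such a time close to $T^*$ extends the solution beyond $T^*$, a contradiction. Thus the solution is global, and it is unique by Lemma \ref{local}.

We have already seen that $d\cdot n\geq\delta$. The bounds on $\rho$ and $\nabla^2d$ are contained in Proposition \ref{prop}, which also gives
$$
\int_0^\infty\|p\|_2^2\,dt\leq C\sup_{t\geq0}\|\varrho\|_3^2\int_0^\infty\|\nabla\theta\|_2^2\,dt<\infty.
$$
This proves Theorem \ref{thm1}.\qed

\noindent{\it\bfseries Proof of Corollary \ref{cor}.}
The left hand sides of the compatibility conditions are compactly supported $L^2$ functions, and $\rho_0$ is continuous and positive. So the data are admissible. In case (i), $\|\rho_0\|_2^2\leq\rho^*\|\rho_0\|_1$. In case (ii), $\varrho_0=\rho_0/\mu$, and $\varepsilon_0$ does not depend on $\mu$. In both cases $\mathcal N_0$ tends to zero while $\bar\varrho\mathcal D_0$ stays bounded, so (\ref{small}) is satisfied.\qed

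\section{Proof of Theorem \ref{thm2}}

In this section all constants are absolute. We use two known results.

First, by Huang and Wang \cite[Theorem 1.1]{HW}, there is a unique maximal classical solution with $u,\nabla d\in C([0,T^*);H^3)$, and $T^*<\infty$ implies
\begin{equation}\label{bkm}
\int_0^{T^*}\big(\|\nabla\times u\|_\infty+\|\nabla d\|_\infty^2\big)\,dt=\infty.
\end{equation}
The solution is smooth for $t>0$, by parabolic regularity.

Second, for functions on $\mathbb R^3\times(0,S)$, put
$$
\|N\|_{\mathbf Y}=\sup_{s<S}s\|N(s)\|_\infty+\sup_{x,\,r>0}\frac1{r^3}\int_0^{\min(r^2,S)}\!\!\int_{B_r(x)}|N|\,dy\,ds,\qquad \|U\|_{\mathbf X}=\big\||U|^2\big\|_{\mathbf Y}^{1/2}.
$$
With $\mathbb P$ the Leray projection, Koch and Tataru \cite{KT} proved that
\begin{equation}\label{kt}
\Big\|e^{s\Delta}U_0-\int_0^se^{(s-s')\Delta}\mathbb P\,\dv N(s')\,ds'\Big\|_{\mathbf X}\leq C\big(\|U_0\|_{BMO^{-1}}+\|N\|_{\mathbf Y}\big).
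\end{equation}

Let $U(x,s)=\mu^{-1}u(x,s/\mu)$ and $N(x,s)=\mu^{-2}\sigma(x,s/\mu)$. Then
$$
U_s-\Delta U=-\mathbb P\,\dv(U\otimes U+N).
$$
The function
$$
\Theta(S)=\|U\|_{\mathbf X}+\sup_{s<S}s\|\nabla U(s)\|_\infty
$$
is continuous on $(0,\mu T^*)$ and tends to $0$ as $S\to0$. Write $\Lambda_1=1+\Lambda$. We may assume $C_{**}\geq1$, so that $\mu\geq1$ and $\omega:=\Lambda_1^2/\mu\leq1$. Suppose that $\Theta(S)\leq1$. Then
\begin{equation}\label{ub}
t\|\nabla u(t)\|_\infty\leq1,\qquad \|u(t)\|_\infty\leq\sqrt{\mu/t},\qquad 0<t\leq S/\mu.
\end{equation}
We derive three bounds for the director on this interval. As in Section 2, $h\geq\delta$ and Lemma \ref{bochner} holds.

\emph{Gradient bound.} By (\ref{key}) and (\ref{ub}),
$$
\mathcal P(t^2\Phi g^2)\leq t\Phi g^2\Big(6-\frac{tg}{21\Lambda}\Big).
$$
The function $t^2\Phi g^2$ vanishes at $t=0$ and at spatial infinity. At a positive maximum we must have $tg\leq126\Lambda$. Since $1\leq\Phi\leq\Phi_*$,
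\begin{equation}\label{gb}
t\|g(t)\|_\infty\leq C\Lambda.
\end{equation}

\emph{Carleson bound.} The function $\varphi=-\log h$ satisfies $0\leq\varphi\leq\Lambda$ and $-\mathcal P\varphi=g+|\nabla\varphi|^2$. Test this with a cut-off function of $B_{2r}(x)$ that equals $1$ on $B_r(x)$. For $t_1=\min(r^2,S)/\mu$, we get from (\ref{ub})
$$
\int_0^{t_1}\!\!\int_{B_r(x)}g\,dy\,dt\leq C\Lambda r^3\Big(1+\frac{t_1}{r^2}+\frac1r\int_0^{t_1}\|u\|_\infty\,dt\Big)\leq C\Lambda r^3.
$$
Together with (\ref{gb}), this gives $\|N\|_{\mathbf Y}\leq C\Lambda/\mu\leq C\omega^{3/4}$.

\emph{H\"older bound.} Fix $t_0$ and a particle path $\xi(t)$, and let $\tilde d(y,t)=d(\xi(t)+y,t)$. On $B_{\sqrt{t_0}}(0)\times[t_0/2,t_0]$, the bounds (\ref{ub}) and (\ref{gb}) give
$$
|\tilde d_t-\Delta\tilde d|\leq|y|\,\|\nabla u\|_\infty\|\nabla d\|_\infty+\|g\|_\infty\leq C\Lambda_1/t_0.
$$
Since $|\tilde d|=1$, the interior estimate for the heat equation and (\ref{gb}) yield $[\nabla d(t_0)]_{C^{1/2}}\leq C\Lambda_1t_0^{-3/4}$. Hence $[\sigma(t)]_{C^{1/2}}\leq C\Lambda_1^{3/2}t^{-5/4}$, that is,
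\begin{equation}\label{hb}
s^{5/4}[N(s)]_{C^{1/2}}\leq C\Lambda_1^{3/2}\mu^{-3/4}=C\omega^{3/4}.
\end{equation}

We return to the velocity. By (\ref{kt}),
$$
\|U\|_{\mathbf X}\leq C\big(c_*+\omega^{3/4}+\Theta(S)^2\big).
$$
For the gradient, use Duhamel's formula on $[s/2,s]$, with the standard bounds for the Oseen kernel
$$
\|\nabla e^{s\Delta}\mathbb P\phi\|_\infty\leq Cs^{-1/2}\|\phi\|_\infty,\qquad \|\nabla e^{s\Delta}\mathbb P\,\dv N\|_\infty\leq Cs^{-3/4}[N]_{C^{1/2}}.
$$
Taking $\phi=U\cdot\nabla U$ and using (\ref{hb}), we obtain
$$
s\|\nabla U(s)\|_\infty\leq C\big(\|U\|_{\mathbf X}+\Theta(S)^2+\omega^{3/4}\big).
$$
Thus there is $C_3\geq1$ such that $\Theta(S)\leq1$ implies
$$
\Theta(S)\leq C_3\big(c_*+C_{**}^{-3/4}+\Theta(S)^2\big).
$$
Choose $c_*$ and $C_{**}$ so that $c_*+C_{**}^{-3/4}<(4C_3^2)^{-1}$. Then $\Theta$ never takes the value $(2C_3)^{-1}$, and so it stays below this value. Therefore (\ref{ub}) and (\ref{gb}) hold on $(0,T^*)$, and (\ref{bkm}) shows that $T^*=\infty$.\qed

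\section{Proof of Theorem \ref{thm3}}

The proof combines the monotonicity identity for harmonic maps with the averaging argument of Brezis and Nirenberg \cite{BN}.

\begin{lemma}\label{gap}
There is an absolute constant $c_0>0$ such that $\|\nabla d\|_2\|\tau\|_2\geq c_0$ for every $d:\mathbb R^3\to\mathbb S^2$ with $\nabla d\in H^2$ and nonzero Hopf invariant.
\end{lemma}

\pf
Test $\dv\sigma=\tau\cdot\nabla d$ with the bounded vector field $(y-x)/\max(r,|y-x|)$; this is allowed since $\sigma\in L^1$. With $\partial_Rd$ the radial derivative about $x$, we obtain
$$
\frac1{2r}\int_{B_r(x)}g\,dy+\int_{|y-x|>r}\frac{|\partial_Rd|^2}{|y-x|}\,dy\leq\|\nabla d\|_2\|\tau\|_2.
$$
Let $d_r(x)$ be the average of $d$ over $B_r(x)$. By Poincar\'e's inequality,
$$
1-|d_r(x)|^2=\frac1{|B_r|}\int_{B_r(x)}|d-d_r(x)|^2\,dy\leq\frac Cr\int_{B_r(x)}g\,dy\leq C\|\nabla d\|_2\|\tau\|_2.
$$
If the right hand side is at most $1/2$, then $d_r$ never vanishes. Let $d_\infty$ be the limit of $d$ at infinity. The function $d-d_\infty$ is uniformly continuous and belongs to $L^6$. Hence $d_r(x)\to d_\infty$ as $|x|+r\to\infty$, and $d_r\to d$ uniformly as $r\to0$. So $d_r/|d_r|$, $0\leq r\leq\infty$, is a homotopy from $d$ to a constant among maps $\mathbb S^3\to\mathbb S^2$, contrary to the assumption.
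\qed

Along a strong solution, $t\mapsto d(t)$ is continuous in the uniform norm, so the Hopf invariant is constant. Test (\ref{1.2}) with $u$ and add (\ref{den}), whose derivation did not use (\ref{cap}). We find
$$
\frac12\frac d{dt}\big(\|\sqrt\rho u\|_2^2+\|\nabla d\|_2^2\big)+\mu\|\nabla u\|_2^2+\|\tau\|_2^2\leq\int P\,\dv u\leq\mu\|\nabla u\|_2^2+\frac1\mu\|P\|_2^2.
$$
Put $\mathcal E=\|\sqrt{\rho_0}u_0\|_2^2+\|\nabla d_0\|_2^2+\mu^{-1}\int_0^T\|P\|_2^2\,dt$. Then $\|\nabla d(t)\|_2^2\leq2\mathcal E$ and $\int_0^T\|\tau\|_2^2\,dt\leq\mathcal E$. Lemma \ref{gap} gives
$$
c_0^2\,T\leq\int_0^T\|\nabla d\|_2^2\|\tau\|_2^2\,dt\leq2\mathcal E^2.
$$
For (\ref{1.4}), (\ref{1.5}) the argument is the same, with $\rho=1$ and no pressure term.\qed

\end{document}
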